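\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{qthm}{Theorem}
\renewcommand{\theqthm}{\Alph{qthm}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\Bc}{\bar{\mathbb{B}}}
\newcommand{\bds}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inn}{int}

\begin{document}
\title{The lengths of double normals of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the set of lengths of double normals of a typical convex body in
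$\R^{d+1}$ has packing dimension $\min(1,d/2)$. For $d=2$ this disproves a
conjecture of Rivi\`ere, Rouyer, V\^\i lcu and Zamfirescu. More precisely, we
find the typical packing measure of this set for every gauge; the critical
gauge is $\sqrt r$ if $d=1$, $r\ln^2r$ if $d=2$, and $r$ if $d\geq3$. We also
characterize, up to translation, the sets of lengths of double normals of all
convex bodies in $\R^3$. They are the compact sets carrying a majorizing
measure of the kind that governs the convergence of orthogonal series. The same
condition characterizes the sets of critical values of $\C^2$ functions on the
plane that are constant outside a compact set. Finally, we answer two questions
on the curvature at the feet of double normals.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $\bds$ be the space of convex bodies in $\E=\R^{d+1}$, $d\geq1$, with the
Pompeiu--Hausdorff metric. It is a Baire space, and a property holds for
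\emph{most} (or \emph{typical}) bodies if it fails only on a meagre set. A
\emph{double normal} of $K\in\bds$ is a pair $(x,y)$ of distinct points of $K$,
called its \emph{feet}, such that the hyperplanes through $x$ and $y$
orthogonal to $x-y$ both support $K$. We write $\N(K)\subset\E^2$ for the set
of double normals of $K$ and $\Ls(K)\subset\R$ for the set of their lengths.

How large can $\Ls(K)$ be? N. H. Kuiper related double normals to the critical
points of functions of $d$ variables, and obtained the first answer.

\begin{qthm}[\cite{Kui}]\label{qthm:Kuiper}
For $d\leq2$, the set $\Ls(K)$ is always Lebesgue null. For $d\geq3$, it may be
a non-degenerate interval.
\end{qthm}

The typical case was studied by A. Rivi\`ere, J. Rouyer, C. V\^\i lcu and
T. Zamfirescu. Below, $\dim_P$ stands for the packing dimension.

\begin{qthm}[{\cite[Theorems 2, 3 and 5]{RRVZ}}]\label{qthm:RRVZ}
For most $K\in\bds$, the set $\N(K)$ has lower box-counting dimension $0$, and
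the set of feet has packing dimension $d$. Moreover, $\dim_P\Ls(K)=\frac12$ for
$d=1$, $\dim_P\Ls(K)\geq\frac34$ for $d=2$, and $\dim_P\Ls(K)=1$ for $d\geq3$.
\end{qthm}

They conjectured that $\dim_P\Ls(K)\leq\frac34$ for every convex body in $\R^3$
\cite[Remark 4]{RRVZ}.

The case $d=2$ corresponds to a borderline case of the Morse--Sard theorem. For
$\C^2$ functions of one variable, S. M. Bates and A. Norton \cite{BN} described
the compact sets of critical values: they are the null sets for which the
square roots of the lengths of the gaps have a finite sum. J. Rataj and
L. Zaj\'\i\v cek \cite{RZ} found a similar description for distance functions
in the plane. For a $\C^2$, or even $\C^{1,1}$, function on a disc, the
critical values form a null set \cite{Morse}, \cite{Bates}, but Y. Yomdin's
estimate \cite{Yom} for the number of $\delta$-separated critical values has
the trivial order $1/\delta$.

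\medskip

Our results are the following. Put
\[
\psi_1(r)=\sqrt r,\qquad\psi_2(r)=r\ln^2r,\qquad\psi_d(r)=r\quad(d\geq3).
\]
Let $\varphi$ be any gauge. For most $K\in\bds$, the packing measure of
$\Ls(K)$ with gauge $\varphi$ vanishes if $\varphi=O(\psi_d)$ near $0$, and is
not $\sigma$-finite otherwise. In particular,
\[
\dim_P\Ls(K)=\min(1,d/2)\quad\text{for most }K\in\bds,
\]
so most convex bodies in $\R^3$ are counterexamples to the conjecture (Theorem
\ref{thm:typical} in Section \ref{sec:dim}).

For $d=2$ we can say which sets $\Ls(K)$ occur. For a non-empty compact set
$T\subset\R$, define
\begin{equation}\label{eq:Gamma}
\Gamma(T)=\inf_\mu\ \sup_{t\in T}\int_0^{\diam T}
\frac{ds}{\sqrt{s\,\mu([t-s,t+s])}},
\end{equation}
where $\mu$ ranges over the Borel probability measures on $T$. A translate of
$T$ equals $\Ls(K)$ for some convex body $K\subset\R^3$ if and only if
$\Gamma(T)<\infty$ (Theorem \ref{thm:bodies} in Section \ref{sec:space}). The
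same condition characterizes the sets of critical values of $\C^2$ functions on
$\R^2$ that are constant outside a compact set (Theorem \ref{thm:plane} in
Section \ref{sec:crit}).

This gives two optimal forms of Theorem \ref{qthm:Kuiper} for $d=2$. The
lengths $g_n$ of the gaps of $\Ls(K)$ satisfy $\sum g_n\ln^2g_n<\infty$, and
obey no other restriction. For a regular gauge $\varphi$, the Hausdorff measure
$\Hm^\varphi(\Ls(K))$ can be positive exactly when
$\int_0(r\varphi(r))^{-1/2}dr$ converges (Corollaries \ref{cor:gaps} and
\ref{cor:Haus}).

We also answer the questions raised in \cite[Remarks 3 and 6]{RRVZ}. For most
$K$, $\dim_P\N(K)=d$ (Proposition \ref{prp:N} in Section \ref{sec:dim}). For
most $K$, all upper curvatures are infinite at both feet of every double
normal, and all lower curvatures vanish at both feet of most double normals
(Theorem \ref{thm:curv} in Section \ref{sec:curv}).

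\medskip

Several ingredients come from elsewhere. A measure making the supremum in
\eqref{eq:Gamma} finite is a \emph{majorizing measure}, in the sense of
X. Fernique and M. Talagrand. A. Paszkiewicz \cite{Pas} proved that
$\sum a_n\Phi_n$ converges almost everywhere for all orthonormal systems
$(\Phi_n)$ if and only if the partial sums of $\sum a_n^2$ form a bounded set
carrying such a measure. W. Bednorz \cite{Bed} gave another proof, which uses
dyadic sums like those in Lemma \ref{lem:equiv}. We do not use their theorem,
but it shows that our factor $\ln^2$ is that of the Rademacher--Menshov
theorem. A recursive volume bound on a tree, similar to \eqref{eq:weight}
below, was used by M. B\u adoiu, J. Chuzhoy, P. Indyk and A. Sidiropoulos
\cite{BCIS} for embeddings of ultrametrics, and was combined with hierarchical
partitions in \cite{BOS}. The configurations of Lemma \ref{lem:points} are of a
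kind going back to H. Whitney \cite{Whi}, and they suffice to disprove the
conjecture. The category arguments follow the scheme of \cite{RRVZ}. The main
new steps are the upper bound of Lemma \ref{lem:upper} and the matching
construction of Lemma \ref{lem:construct}.

\section{Preliminaries}

The letter $C$ denotes absolute constants, which may change from line to line.
The unit sphere of $\E$ is $\IS$, and $\Bc(x,r)$ is a closed ball. The Lebesgue
measure of $A\subset\R$ is $|A|$. The \emph{gaps} of a compact subset of $\R$
are the bounded components of its complement.

A \emph{gauge} is a continuous non-decreasing function $\varphi\geq0$, defined
for small $r\geq0$ and vanishing exactly at $0$. For $A\subset\R$, put
\[
\Pm_0^\varphi(A)=\lim_{\delta\to0}\ \sup\sum_i\varphi(r_i),
\]
the supremum being over all finite families of disjoint intervals
$[t_i-r_i,t_i+r_i]$ with $t_i\in A$ and $0<r_i\leq\delta$. This quantity is the
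same for $A$ and for its closure. The \emph{packing measure} $\Pm^\varphi(A)$
is the infimum of $\sum_j\Pm_0^\varphi(A_j)$ over all countable covers $(A_j)$
of $A$. The packing dimension of $A$ is the infimum of those $s$ for which
$\Pm^\varphi(A)=0$ with $\varphi(r)=r^s$; see \cite[Chapter 5]{Mat}.

Let $h_K$ be the support function of $K$, and let $w_K(u)=h_K(u)+h_K(-u)$,
$u\in\IS$, be its width function. The \emph{direction} of $(x,y)\in\N(K)$ is
$u=(x-y)/\|x-y\|$, and its length is $w_K(u)$. The next lemma collects known
facts; compare \cite{Kui} and \cite[Section 2]{RRVZ}.

\begin{lem}\label{lem:basic}
Let $K\in\bds$.
\begin{enumerate}
\item[(a)] If $K_n\to K$, every limit of double normals of $K_n$ is a double
normal of $K$. In particular, $\N(K)$ and $\Ls(K)$ are compact.
\item[(b)] If two double normals have lengths $\ell,\ell'$ and directions
$u,u'$, then $|\ell-\ell'|\leq\frac12\diam K\,\|u-u'\|^2$.
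\item[(c)] Every point of local maximum or minimum of $w_K$ is the direction of
a double normal.
\item[(d)] If $K$ is strictly convex, the directions of its double normals are
exactly the critical points of $w_K$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. For (b), assume $\ell\leq\ell'$. Since
$\ell'\langle u',u\rangle\leq w_K(u)=\ell$, we have
$\ell'-\ell\leq\ell'(1-\langle u,u'\rangle)=\frac12\ell'\|u-u'\|^2$.

Let $F$ be the orthogonal projection onto $u^\perp$ of the face of $K-K$ with
outer normal $u$. Then $u$ is the direction of a double normal if and only if
$0\in F$. The one-sided derivative of $w_K$ at $u$ along $v\in u^\perp$ is
$\max_{z\in F}\langle z,v\rangle$ \cite[Section 1.7]{Sch}. If these derivatives
are all non-positive, then $F=\{0\}$; if they are all non-negative, then
$0\in F$. This proves (c). If $K$ is strictly convex, $F$ is a single point,
the gradient of $w_K$ at $u$, whence (d).
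\end{proof}

\section{Majorizing measures}\label{sec:maj}

In this section, $T\subset\R$ is a compact set of diameter $\Delta>0$. Put
$J_0=[\min T,\min T+2\Delta)$. Divide $J_0$ into $2^k$ half-open intervals of
equal length, and let $\D_k$, the $k$-th \emph{generation}, consist of those
which meet $T$. Put $\D=\bigcup_{k\geq0}\D_k$. We write $I\prec J$, and call
$I$ a \emph{child} of $J$, if $I\in\D$ is one half of $J\in\D$. Each $J\in\D$
has one or two children. All sums over intervals are restricted to $\D$. For
each $J\in\D$ we fix a point $t_J\in T\cap J$.

A \emph{weight} is a function $\rho:\D\to(0,\infty)$ such that
\begin{equation}\label{eq:weight}
\rho(J)\geq|J|^{1/2}+\Big(\sum_{I\prec J}\rho(I)^2\Big)^{1/2}
\qquad\text{for all }J\in\D.
\end{equation}
Let $\Lambda(T)$ be the infimum of $\rho(J_0)$ over all weights, with
$\Lambda(T)=\infty$ if there are none.

\begin{lem}\label{lem:equiv}
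$\Gamma(T)\leq\Lambda(T)\leq9\,\Gamma(T)$.
\end{lem}

\begin{proof}
Let $\rho$ be a weight. Put $p(J_0)=1$, and divide $p(J)$ among the children
$I$ of $J$ in proportion to $\rho(I)^2$. Dividing \eqref{eq:weight} by
$\sqrt{p(J)}$, we get
\begin{equation}\label{eq:tele}
\frac{\rho(J)}{\sqrt{p(J)}}\geq\sqrt{\frac{|J|}{p(J)}}
+\frac{\rho(I)}{\sqrt{p(I)}}\qquad(I\prec J).
\end{equation}
Hence $\sum_{J\ni t}\sqrt{|J|/p(J)}\leq\rho(J_0)$ for all $t\in T$. Let $\mu$
be a weak limit point of the measures $\nu_n=\sum_{I\in\D_n}p(I)\delta_{t_I}$.
If $t\in J$ and $s\geq|J|$, then $\mu([t-s,t+s])\geq\mu(\bar J)\geq p(J)$.
Since $\int_{|J|}^{2|J|}s^{-1/2}ds<|J|^{1/2}$, we obtain
$\Gamma(T)\leq\rho(J_0)$.

Conversely, let $\mu$ be a measure for which the supremum in \eqref{eq:Gamma}
has a finite value $G$. Let $3J$ be the union of $J$ and the two adjacent
intervals of the same length. Integrating over $|J|/4\leq s\leq|J|/2$ for each
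$J\ni t$, we find
\[
\sum_{J\ni t}\sqrt{|J|/\mu(3J)}\leq3G\qquad(t\in T).
\]
Fix $n$. In the rest of the proof, sums are over the generations $0,\dots,n$.
Put $Z=\sum_J\sqrt{|J|\mu(3J)}$. For any probability measure $\nu$ on $T$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big(\sum_J\sqrt{|J|\nu(J)}\Big)^2
\leq Z\sum_J\nu(J)\sqrt{\frac{|J|}{\mu(3J)}}\leq3GZ.
\end{equation}
Since $Z\leq3\sum_J\sqrt{|J|\mu(J)}$, the choice $\nu=\mu$ yields $Z\leq27G$.

Define $\rho_n(J)=|J|^{1/2}$ on $\D_n$, and extend $\rho_n$ to the earlier
generations by requiring equality in \eqref{eq:weight}. Associate $p$ and
$\nu_n$ with $\rho_n$ as above. Now \eqref{eq:tele} is an equality, so
$\rho_n(J_0)=\sum_{J\ni t}\sqrt{|J|/p(J)}$ for every $t\in T$. Integrating with
respect to $\nu_n$ and using \eqref{eq:CS}, we get
\[
\rho_n(J_0)=\sum_J\sqrt{|J|\nu_n(J)}\leq9G.
\]
For each $J$, $\rho_n(J)$ increases with $n$ and is at most $\rho_n(J_0)$. The
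limit is a weight, so $\Lambda(T)\leq9G$.
\end{proof}

The next lemma is our way of producing weights.

\begin{lem}\label{lem:sum}
Let $m:\D\to(0,\infty)$ and $c>0$ satisfy
\[
M(J):=\sum_{I\subseteq J}\sqrt{|I|\,m(I)}\leq c^2m(J)\qquad(J\in\D).
\]
Then $\rho=2c\sqrt M$ is a weight, and $\sum_{J\in\D_n}\rho(J)^2\to0$ as
$n\to\infty$.
\end{lem}

\begin{proof}
We have
\[
0\leq\sum_{I\prec J}M(I)=M(J)-\sqrt{|J|m(J)}
\leq M(J)-\frac{\sqrt{|J|M(J)}}c
\leq\Big(\sqrt{M(J)}-\frac{\sqrt{|J|}}{2c}\Big)^2.
\]
These inequalities also show that $\sqrt{M(J)}\geq\sqrt{|J|}/c$, so taking
square roots gives \eqref{eq:weight}. The sum $\sum_{J\in\D_n}M(J)$ is a tail
of the convergent series $M(J_0)$.
\end{proof}

The following improvement of \eqref{eq:weight} will give regularity $\C^2$
instead of $\C^{1,1}$.

\begin{lem}\label{lem:improve}
For any weight $\rho$, there are numbers $\omega_k\geq1$ tending to $\infty$
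and a function $\rho^*:\D\to(0,\infty)$ such that $\rho^*(J_0)\leq2\rho(J_0)$
and
\[
\rho^*(J)\geq\omega_k|J|^{1/2}+\Big(\sum_{I\prec J}\rho^*(I)^2\Big)^{1/2}
\qquad(J\in\D_k,\ k\geq0).
\]
\end{lem}

\begin{proof}
By \eqref{eq:weight},
$|J|^{1/2}\rho(J)\leq\rho(J)^2-\sum_{I\prec J}\rho(I)^2$. Summing these
inequalities, we see that Lemma \ref{lem:sum} applies to $m=\rho^2$ with $c=1$.
So there is a weight $\sigma$ with $\sum_{J\in\D_n}\sigma(J)^2\to0$.

Let $\sigma_n=\sigma$ in the generations $k\geq n$, and let
$\sigma_n(J)^2=\sum_{I\in\D_n,\,I\subset J}\sigma(I)^2$ in the generations
$k<n$. Then $\sigma_n$ satisfies \eqref{eq:weight} for $k\geq n$, and
\eqref{eq:weight} without the term $|J|^{1/2}$ for $k<n$. Also
$\sigma_n(J)\leq\sigma_n(J_0)\to0$. Choose $n_1<n_2<\cdots$ such that
$\sum_j\sigma_{n_j}(J_0)\leq\rho(J_0)$. By the triangle inequality,
$\rho^*=\rho+\sum_j\sigma_{n_j}$ and $\omega_k=1+\#\{j:n_j\leq k\}$ have the
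required properties.
\end{proof}

\begin{lem}\label{lem:log}
If $\Gamma(T)<\infty$, then $|T|=0$ and $\ln^2\dist(\cdot,T)$ is locally
integrable.
\end{lem}

\begin{proof}
Let $\rho$ be a weight. Induction on truncated sums, using \eqref{eq:weight}
and the disjointness of the children, shows that
$\sum_{I\subseteq J}\mathbf 1_I$ has $L^2$-norm at most $\rho(J)$. For $J=J_0$,
this function is at least $k+1$ exactly on the union $T_k$ of the intervals of
$\D_k$. Hence $\sum_k(2k+1)|T_k|\leq\rho(J_0)^2$. The set where
$\dist(\cdot,T)\leq2^{-k}|J_0|$ has measure at most $3|T_k|$, and both
assertions follow.
\end{proof}

\section{Critical values in the plane}\label{sec:crit}

This section is devoted to the following result.

\begin{thm}\label{thm:plane}
For a non-empty compact set $T\subset\R$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is the set of critical values of a $\C^2$ function on $\R^2$
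which is constant outside a compact set.
\item[(b)] $T=f(A)$, where $A\subset\R^2$ is compact and, for some $H>0$,
\begin{equation}\label{eq:Holder}
|f(a)-f(b)|\leq H\|a-b\|^2\qquad(a,b\in A).
\end{equation}
\item[(c)] $\Gamma(T)<\infty$.
\end{enumerate}
\end{thm}

The proof rests on three lemmas and is completed at the end of the section. In
the first lemma, we attach a plane region to each dyadic interval and apply the
isoperimetric inequality to all these regions.

\begin{lem}\label{lem:upper}
If $A\subset\R^2$ is compact and non-empty, and $f:A\to\R$ satisfies
\eqref{eq:Holder}, then $\Gamma(f(A))\leq C\sqrt H\diam A$.
\end{lem}

\begin{proof}
After a dilation of $A$, we may assume that $H=1/3$. We may also assume that
$T=f(A)$ is not a point, and use the notation of Section \ref{sec:maj}. For
$x\in\R^2$ and $I\in\D$, put
\[
D(x)=\dist(x,A),\qquad
q_I(x)=\min_{a\in A}\big(\|x-a\|^2+\dist(f(a),I)\big).
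\]
Let $a$ realize this minimum, put $r=\|x-a\|$, and let $a_x$ be a point of $A$
nearest to $x$, chosen independently of $I$. Comparing $a$ with $a_x$, we get
\[
r^2-D(x)^2\leq|f(a)-f(a_x)|\leq\tfrac13(r+D(x))^2,
\]
whence $r\leq2D(x)$. The function $q_I$ is locally Lipschitz, and its gradient
is $2(x-a)$ wherever it exists. Therefore
\begin{equation}\label{eq:grad}
\|\nabla q_I\|\leq4D\quad\text{almost everywhere}.
\end{equation}
Since $D(x)\leq r$, we have $|f(a)-f(a_x)|\leq\frac43r^2$, and so
\begin{equation}\label{eq:loc}
D(x)^2\leq q_I(x),\qquad\dist(f(a_x),I)\leq\tfrac43q_I(x).
\end{equation}

Consider the bounded open sets $U_I=\{q_I<|I|\}$ and $W_I=\{q_I<2|I|\}$, and
put $m(I)=\area U_I$. As $I$ meets $f(A)$, the set $U_I$ contains an open disc
of radius $|I|^{1/2}$, so $m(I)\geq\pi|I|$.

The isoperimetric inequality, in its Sobolev form, states that
$2\sqrt\pi\,\|g\|_{L^2}\leq\|\nabla g\|_{L^1}$ for every compactly supported
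Lipschitz function $g$ on $\R^2$. We apply it to
$g=\min(1,\max(0,2-q_I/|I|))$, which equals $1$ on $U_I$ and vanishes outside
$W_I$. By \eqref{eq:grad},
\begin{equation}\label{eq:iso}
\sqrt{|I|\,m(I)}\leq\frac2{\sqrt\pi}\int_{W_I}\frac{D(x)}{|I|^{1/2}}\,dx.
\end{equation}

Fix $x$. If $x\in W_I$, then \eqref{eq:loc} gives $D(x)/|I|^{1/2}<\sqrt2$ and
$\dist(f(a_x),I)<3|I|$. The latter inequality holds for at most seven intervals
in each generation. Hence
\begin{equation}\label{eq:overlap}
\sum_{I\,:\,x\in W_I}\frac{D(x)}{|I|^{1/2}}
\leq7\sqrt2\sum_{j\geq0}2^{-j/2}<35.
\end{equation}

If $I\subsetneq J$, then $q_J\leq q_I$ and $2|I|\leq|J|$, so $W_I\subset U_J$.
We sum \eqref{eq:iso} over these $I$, use \eqref{eq:overlap}, and add the
inequality $\sqrt{|J|m(J)}\leq m(J)/\sqrt\pi$. This gives
\[
\sum_{I\subseteq J}\sqrt{|I|\,m(I)}\leq\frac{71}{\sqrt\pi}\,m(J)\leq49\,m(J).
\]
By Lemmas \ref{lem:sum} and \ref{lem:equiv}, $\Gamma(T)\leq98\sqrt{m(J_0)}$.
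Finally, $|J_0|\leq(\diam A)^2$, so $U_{J_0}$ lies in a disc of radius
$2\diam A$.
\end{proof}

For the converse, we need shapes of controlled perimeter which can be divided
in any proportion, any number of times, without loss of area.

Squares will be closed, with sides parallel to the axes. A \emph{chain} is a
sequence of squares, possibly finite or empty, whose sides satisfy
$s_{i+1}\leq s_i$ and $s_{i+3}\leq s_i/2$. A \emph{cluster} is a family of
squares with disjoint interiors which can be divided into two chains. Its area
is the sum of the areas of its squares. A cluster lies \emph{inside} another
one if each of its squares is contained in a square of the latter.

\begin{lem}\label{lem:cluster}
Let $X$ be a cluster of area $a$.
\begin{enumerate}
\item[(a)] Let $r>0$. Replace each square of side $s>2r$ by the concentric
square of side $s-2r$, and discard the other squares. The result is a finite
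cluster, whose area $a'$ satisfies $\sqrt{a'}\geq\sqrt a-48r$.
\item[(b)] If $a=a_1+a_2$ with $a_1,a_2>0$, then there are two clusters inside
$X$, of areas $a_1$ and $a_2$, all of whose squares have disjoint interiors.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A finite initial part of each chain survives, and it is again a chain
because $s_{i+3}-2r\leq(s_i-2r)/2$. A square of side $s$ loses an area of at
most $4rs$, and the sum of the sides in a chain is at most $6s_1\leq6\sqrt a$.
So $a'\geq\sqrt a\,(\sqrt a-48r)$, which implies the claim.

(b) Let $P$ and $Q=(Q_1,Q_2,\dots)$ be the two chains. Exchanging, if
necessary, both the chains and the indices, we may assume that
$\area P\leq a_1$. Then, for some $j$ and some $\theta\in[0,1)$,
\[
a_1=\area P+\sum_{i<j}\area Q_i+\theta\area Q_j.
\]
Write $\theta=\sum_{k\geq1}\theta_k4^{-k}$ with $\theta_k\in\{0,1,2,3\}$. Cut
$Q_j$ into four equal squares. Put $\theta_1$ of them in a list $Q'$ and
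$3-\theta_1$ in a list $Q''$. Treat the remaining square in the same way using
$\theta_2$, and so on. The lists $Q'$ and $Q''$ are chains, of areas
$\theta\area Q_j$ and $(1-\theta)\area Q_j$. Their sides are at most half the
side of $Q_j$, so $(Q_1,\dots,Q_{j-1})$ followed by $Q'$ is a chain. This chain
and $P$ form the first cluster. The chains $Q''$ and $(Q_{j+1},Q_{j+2},\dots)$
form the second.
\end{proof}

\begin{lem}\label{lem:construct}
If $\Gamma(T)<\infty$, then $T$ is the set of critical values of a function
$f\in\C^2(\R^2)$ which is constant outside $[-1,1]^2$ and satisfies
$\|\nabla^2f\|\leq C\,\Gamma(T)^2$.
\end{lem}

\begin{proof}
We may assume that $T$ is not a point; then $\Gamma(T)>0$. Lemmas
\ref{lem:equiv} and \ref{lem:improve} provide $\rho^*$ and $(\omega_k)$ with
$\rho^*(J_0)\leq20\,\Gamma(T)$. For $J\in\D_k$, put
$r_J=\omega_k|J|^{1/2}/48$.

We first construct clusters $X_J$ of area at least $\rho^*(J)^2$. Let $X_{J_0}$
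be a single square of side $\rho^*(J_0)$, centred at the origin. Given $X_J$,
let $X_J'$ be obtained from it by Lemma \ref{lem:cluster}(a) with $r=r_J$. Its
area is at least $\sum_{I\prec J}\rho^*(I)^2>0$. If $J$ has one child $I$, put
$X_I=X_J'$. If it has two, divide $X_J'$ between them by Lemma
\ref{lem:cluster}(b).

Fix a smooth function $\chi$ on $\R$, equal to $0$ on $(-\infty,\frac13]$ and
to $1$ on $[\frac23,\infty)$, with $\chi'>0$ in between. To each square
$[\alpha,\alpha+s]\times[\beta,\beta+s]$ of $X_J$ with $s>2r_J$, attach the
function
\[
\chi\Big(\frac{x_1-\alpha}{r_J}\Big)\chi\Big(\frac{\alpha+s-x_1}{r_J}\Big)
\chi\Big(\frac{x_2-\beta}{r_J}\Big)\chi\Big(\frac{\beta+s-x_2}{r_J}\Big).
\]
Let $g_J$ be the sum of these finitely many functions. It takes values in
$[0,1]$, is supported in the interiors of the squares of $X_J$, and equals $1$
on the squares of $X_J'$. On $O_J=\{0<g_J<1\}$ we have $\nabla g_J\neq0$, while
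outside $O_J$ all derivatives of $g_J$ vanish. If $I$ and $J$ are disjoint, so
are the supports of $g_I$ and $g_J$. If $I\subsetneq J$, then $g_J=1$ on the
support of $g_I$. In particular, the sets $O_J$ are pairwise disjoint.

Writing $\hat J$ for the parent of $J$, define
\[
f=t_{J_0}+\sum_{k\geq1}\sum_{J\in\D_k}(t_J-t_{\hat J})\,g_J.
\]
Since $|t_J-t_{\hat J}|\leq2|J|$, this series converges uniformly. The term of
index $J\in\D_k$ has first derivatives bounded by $C|J|/r_J\leq C|J|^{1/2}$,
and second derivatives bounded by $C|J|/r_J^2\leq C\omega_k^{-2}$. These
derivatives vanish outside $O_J$, so the differentiated series converge
uniformly too. Thus $f$ is of class $\C^2$ and $\|\nabla^2f\|\leq C$.

Let $x$ be a critical point of $f$. The intervals $J$ with $g_J(x)>0$, together
with $J_0$, form a finite or infinite sequence $J_0\succ J_1\succ\cdots$, and
$g_{J_k}(x)=1$ whenever $J_{k+1}$ exists. If the sequence is infinite, then
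$f(x)=\lim t_{J_k}\in T$. Suppose that it ends with $J_n$. If $n=0$ or
$g_{J_n}(x)=1$, then $f(x)=t_{J_n}$. Otherwise $x\in O_{J_n}$, and
\[
0=\nabla f(x)=(t_{J_n}-t_{J_{n-1}})\nabla g_{J_n}(x)
\]
forces $t_{J_n}=t_{J_{n-1}}=f(x)$. In all cases, $f(x)\in T$.

Conversely, let $t\in T$, and let $J_k\in\D_k$ contain $t$. The unions of the
squares of $X'_{J_k}$ form a decreasing sequence of non-empty compact sets. At
a common point $x$ we have $g_{J_k}(x)=1$ for all $k$, and $g_J(x)=0$ for all
other $J$. Hence $f(x)=t$ and $\nabla f(x)=0$.

The function $x\mapsto f(\rho^*(J_0)x)$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Assume (a), and let $A$ be the set of critical points in a large closed disc.
Taylor's formula gives \eqref{eq:Holder}, whence (b). By Lemma \ref{lem:upper},
(b) implies (c), and by Lemma \ref{lem:construct}, (c) implies (a).
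\end{proof}

\section{Convex bodies in three-space}\label{sec:space}

Throughout this section, $d=2$.

\begin{thm}\label{thm:bodies}
There is an absolute constant $C_0$ with the following properties.
\begin{enumerate}
\item[(a)] For every $K\in\bds$, $\Gamma(\Ls(K))^2\leq C_0\diam K$.
\item[(b)] If $T\subset(0,\infty)$ is compact and non-empty, and
$C_0\Gamma(T)^2\leq\min T$, then $T=\Ls(K)$ for some centrally symmetric
$K\in\bds$ with $\C^2$ boundary of positive curvature.
\end{enumerate}
In particular, a non-empty compact set $T\subset\R$ has a translate of the form
$\Ls(K)$ if and only if $\Gamma(T)<\infty$.
\end{thm}

\begin{proof}
(a) Up to sign, each point of $\IS$ is the radial projection $\pi(a)$ of a
point $a$ in one of the three faces $\{x_i=1\}$ of the cube $[-1,1]^3$. Place
isometric copies of these faces in a $10\times2$ rectangle, at mutual distances
at least $2$. Then $\pi$ becomes a $1$-Lipschitz map from their union to $\IS$.
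Let $A$ be the compact set of those $a$ for which $\pi(a)$ is the direction of
a double normal, and let $f=w_K\circ\pi$. Then $f(A)=\Ls(K)$, and by Lemma
\ref{lem:basic}(b), \eqref{eq:Holder} holds with $H=\frac12\diam K$. Lemma
\ref{lem:upper} gives the result.

(b) Take $f$ from Lemma \ref{lem:construct}, and let $t_0\in T$ be its value
outside $[-1,1]^2$. For $u\in\IS$, put $w(u)=f(u_1/u_3,u_2/u_3)$ if $u_3\neq0$,
and $w(u)=t_0$ otherwise. This is an even $\C^2$ function, whose set of
critical values is $T$. The $\C^2$-norm of $w-t_0$ is at most
$C\,\Gamma(T)^2\leq Ct_0/C_0$. So, if $C_0$ is large enough,
$\nabla^2_{\IS}w+w\,\mathrm{Id}$ is positive definite. Then $w/2$ is the
support function of a centrally symmetric body $K$ with $\C^2$ boundary of
positive curvature \cite[Section 2.5]{Sch}. We have $w_K=w$, so $\Ls(K)=T$ by
Lemma \ref{lem:basic}(d).

The last assertion follows because $\Gamma$ is invariant under translations.
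\end{proof}

\begin{cor}\label{cor:gaps}
Let $g_1\geq g_2\geq\cdots$ be positive numbers tending to $0$. They are the
lengths of the gaps of $\Ls(K)$, for some $K\in\bds$, if and only if
$\sum g_n\ln^2g_n<\infty$.
\end{cor}

\begin{proof}
The condition is necessary by Theorem \ref{thm:bodies} and Lemma \ref{lem:log},
since $\dist(\cdot,\Ls(K))\leq g_n$ on a gap of length $g_n$.

Assume that it holds. Put $\Delta=\sum g_n$, $t_n=g_1+\dots+g_{n-1}$ and
$L_n=1+\ln(\Delta/g_n)$. The compact set $T=\{t_1,t_2,\dots\}\cup\{\Delta\}$
has the required gaps, and carries the finite measure
$\mu=\delta_\Delta+\sum g_nL_n^2\delta_{t_n}$. If $t_n+s\geq\Delta$, then
$\mu([t_n,t_n+s])\geq1$. Otherwise $\mu([t_n,t_n+s])\geq\max(s,g_n)L_n^2$,
because $(L_n)$ is non-decreasing. So the integral in \eqref{eq:Gamma} at
$t=t_n$ is at most
\[
2\sqrt\Delta+\frac{2+\ln(\Delta/g_n)}{L_n}\leq2\sqrt\Delta+2.
\]
At $t=\Delta$ it is at most $2\sqrt\Delta$. Normalizing $\mu$, we get
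$\Gamma(T)<\infty$, and Theorem \ref{thm:bodies} applies.
\end{proof}

\begin{cor}\label{cor:Haus}
Let $\varphi$ be a gauge such that $\varphi(r)/r$ is strictly decreasing. There
exists $K\in\bds$ with $\Hm^\varphi(\Ls(K))>0$ if and only if
$\int_0(r\varphi(r))^{-1/2}dr<\infty$. In particular, $\Ls(K)$ may have
Hausdorff dimension $1$.
\end{cor}

\begin{proof}
Suppose that the integral diverges. We may assume that $T=\Ls(K)$ is not a
point. Let $\mu$ be a majorizing measure on $T$. Then
$\limsup_{s\to0}\mu([t-s,t+s])/\varphi(s)=\infty$ for every $t\in T$. Given
$N$, we can therefore cover $T$ by finitely many arbitrarily short intervals
$[t_i-s_i,t_i+s_i]$ of $\mu$-measure at least $N\varphi(s_i)$. In a minimal
subcover, no point lies in more than two of them. Hence
$\sum\varphi(2s_i)\leq2\sum\varphi(s_i)\leq4/N$, and $\Hm^\varphi(T)=0$.

Suppose that the integral converges. Fix a small $l_0>0$ and choose $l_k$ with
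$\varphi(l_k)=2^{-k}\varphi(l_0)$; then $l_{k+1}<l_k/2$. Let $T$ be the
symmetric Cantor set whose $k$-th stage consists of $2^k$ intervals of length
$l_k$, and let $\mu$ give mass $2^{-k}$ to each of them. For $t\in T$ and
$0<s\leq l_0$, the ratio $\mu([t-s,t+s])/\varphi(s)$ stays between two positive
constants. So $\Gamma(T)<\infty$ and, by the mass distribution principle,
$\Hm^\varphi(T)>0$. Theorem \ref{thm:bodies} provides $K$. For the last
assertion, take $\varphi(r)=r|\ln r|^3$.
\end{proof}

\section{Packing measures and dimensions}\label{sec:dim}

We return to an arbitrary $d\geq1$.

\begin{thm}\label{thm:typical}
Let $\varphi$ be a gauge.
\begin{enumerate}
\item[(a)] If $\limsup_{r\to0}\varphi(r)/\psi_d(r)<\infty$, then
$\Pm^\varphi(\Ls(K))=0$ for most $K\in\bds$. For $d=2$, this holds for every
$K\in\bds$.
\item[(b)] If $\limsup_{r\to0}\varphi(r)/\psi_d(r)=\infty$, then, for most
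$K\in\bds$ and every open set $V$ meeting $\Ls(K)$, the set $\Ls(K)\cap V$ is
not $\sigma$-finite for $\Pm^\varphi$.
\end{enumerate}
In particular, $\dim_P\Ls(K)=\min(1,d/2)$ for most $K\in\bds$.
\end{thm}

Part (b) requires two lemmas.

\begin{lem}\label{lem:points}
There is $c=c(d)>0$ such that, for all small $\delta>0$, the closed unit ball
of $\R^d$ contains points $a_1,\dots,a_n$ with $n\geq c/\psi_d(\delta)$ and
$\|a_i-a_j\|^2\geq\delta|i-j|$ for all $i,j$.
\end{lem}

\begin{proof}
We construct lists $Y_k$ of $2^{dk}$ points in cubes $[0,s_k]^d$, such that
$\|y_i-y_j\|^2\geq|i-j|$. Let $Y_0$ be the origin and $s_0=0$. Put
$s_k=2s_{k-1}+2^{dk/2}$, and obtain $Y_k$ by listing, one after another, the
$2^d$ translates of $Y_{k-1}$ by the vectors of $\{0,s_k-s_{k-1}\}^d$. Two
points in different translates are at least $2^{dk/2}$ apart, and their indices
differ by less than $2^{dk}$, as required.

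The side $s_k=2^k\sum_{j=1}^k2^{(d/2-1)j}$ has order $2^k$ if $d=1$, equals
$k2^k$ if $d=2$, and has order $2^{dk/2}$ if $d\geq3$. In each case,
$\psi_d(\delta_k)$ has order $2^{-dk}$, where $\delta_k=1/(ds_k^2)$. For
$\delta_{k+1}<\delta\leq\delta_k$, take the list $\sqrt\delta\,Y_k$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $K_0\in\bds$, let $V$ be an open set meeting $\Ls(K_0)$, and let
$\varepsilon>0$. There is $c'>0$ with the following property. For every small
$r>0$, there is a non-empty open set of bodies $K$, within distance
$\varepsilon$ of $K_0$, for which $\Ls(K)\cap V$ contains at least
$c'/\psi_d(r)$ points at mutual distances greater than $2r$.
\end{lem}

\begin{proof}
Choose the origin so that $(Re,-Re)\in\N(K_0)$, with $e\in\IS$ and $2R\in V$.
Then $h_{K_0}(\pm e)=R$. Take $R<R'<R''<R+\varepsilon/2$ with
$[2R',2R'']\subset V$. For $a\in e^\perp$ with $\|a\|\leq1$, put
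\[
u(a)=\kappa a+\sqrt{1-\kappa^2\|a\|^2}\,e,
\]
where $\kappa\in(0,\frac12)$ is so small that $h_{K_0}(\pm u(a))<R'$ and
$R''\|u(a)-e\|<\varepsilon/2$ for all such $a$. Fix $\eta>0$ with
$2\eta<R'\kappa^2$ and $4\eta<R''-R'$.

Given $r$, apply Lemma \ref{lem:points} in $e^\perp$ with $\delta=2r/\eta$. We
get $n\geq c'/\psi_d(r)$ points $a_i$, with $c'$ independent of $r$. Put
\[
u_i=u(a_i),\qquad R_i=R'+(i-1)\eta\delta,\qquad v_i=R_iu_i.
\]
Since $(n-1)\delta\leq\|a_n-a_1\|^2\leq4$, all $R_i$ lie in $[R',R'']$. Hence
$\|v_i-Re\|<\varepsilon$, and $K_1=\conv(K_0\cup\{\pm v_1,\dots,\pm v_n\})$ is
at distance less than $\varepsilon$ from $K_0$. For $j\neq i$,
\[
0<\langle v_j,u_i\rangle=R_j-\tfrac12R_j\|u_i-u_j\|^2
\leq R_j-\tfrac12R'\kappa^2\delta|i-j|<R_j-\eta\delta|i-j|\leq R_i.
\]
Also $h_{K_0}(\pm u_i)<R_i$. So $w_{K_1}(u)=2\langle v_i,u\rangle$ on a small
closed cap centred at $u_i$. Its maximum there is $2R_i$, attained only at
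$u_i$.

If $K$ is close enough to $K_1$, then the maximum of $w_K$ on each of these
caps is attained in the interior, belongs to $V$, and differs from $2R_i$ by
less than $r$. By Lemma \ref{lem:basic}(c), these maxima lie in $\Ls(K)$. As
the numbers $2R_i$ are at least $4r$ apart, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
(a) It suffices to show that $\Pm_0^{\psi_d}(T)=0$, where $T=\Ls(K)$. Consider
disjoint intervals $[t_i-r_i,t_i+r_i]$ with $t_i\in T$ and $r_i\leq\delta<1$.
They lie in the closed $\delta$-neighbourhood $T^\delta$ of $T$.

If $d=2$, then
\[
2\sum_ir_i\ln^2r_i\leq\int_{T^\delta}\ln^2\dist(t,T)\,dt.
\]
For every $K$, this tends to $0$ with $\delta$, by Theorem \ref{thm:bodies} and
Lemma \ref{lem:log}.

For the other dimensions, we use Theorem \ref{qthm:RRVZ}: for most $K$, every
Lipschitz image of $\N(K)$ has one-dimensional measure zero. If $d\geq3$, this
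gives $2\sum r_i\leq|T^\delta|\to0$. If $d=1$, let $u_i$ be the direction of a
double normal of length $t_i$. By Lemma \ref{lem:basic}(b),
\[
\diam K\,\|u_i-u_j\|^2>2(r_i+r_j)\geq(\sqrt{r_i}+\sqrt{r_j})^2\qquad(i\neq j).
\]
So the arcs of half-length $\sqrt{r_i/\diam K}$ centred at the $u_i$ are
disjoint. They lie in the $\sqrt{\delta/\diam K}$-neighbourhood of the set of
directions of double normals, which is compact and null. Hence
$\sum\sqrt{r_i}$ tends to $0$ with $\delta$, uniformly over all such families.

(b) Let $V$ belong to a countable base of $\R$, and let $N\geq1$ be an integer.
Let $\Omega_{V,N}$ be the set of those $K$ for which $\Ls(K)\cap V$ is either
empty, or contains more than $N/\varphi(r)$ points at mutual distances greater
than $2r$, for some $r<1/N$. The interior of $\Omega_{V,N}$ is dense. Indeed,
an open subset of $\bds$ which is not included in $\Omega_{V,N}$ contains a
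body $K_0$ with $\Ls(K_0)\cap V\neq\emptyset$. We then apply Lemma
\ref{lem:dense} with a small $r$ such that $c'\varphi(r)>N\psi_d(r)$.

Thus most $K$ lie in all the sets $\Omega_{V,N}$. For such a body,
$\Pm_0^\varphi(\Ls(K)\cap V)=\infty$ for every open set $V$ meeting $\Ls(K)$.
If $\Ls(K)\cap V$ were $\sigma$-finite, it would be covered by countably many
closed sets on which $\Pm_0^\varphi$ is finite. By Baire's theorem, one of them
would contain a non-empty set $\Ls(K)\cap V'$ with $V'$ open, a contradiction.

The last assertion follows by taking $\varphi(r)=r^s$ for all rational $s>0$.
\end{proof}

We close the section with the dimension of $\N(K)$ itself.

\begin{prop}\label{prp:N}
For every $K\in\bds$, the upper box-counting dimension of $\N(K)$ is at most
$d$. For most $K\in\bds$, $\dim_P\N(K)=d$.
\end{prop}

\begin{proof}
If $(x,y)\in\N(K)$ has direction $u$, then $z=x+u$ lies on the boundary of
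$K+\Bc(0,1)$, and $x$ is the point of $K$ nearest to $z$. Therefore $x$,
$u=z-x$ and $y=x-w_K(u)u$ are Lipschitz functions of $z$. So $\N(K)$ is a
Lipschitz image of a subset of a convex hypersurface, which proves the first
assertion. The set of feet is a Lipschitz image of $\N(K)$, so the second one
follows from Theorem \ref{qthm:RRVZ}.
\end{proof}

\section{Curvature at the feet}\label{sec:curv}

Most convex bodies are strictly convex and have a $\C^1$ boundary \cite{Klee},
\cite{Gru}. Let $K$ be such a body, $x$ a boundary point with outer unit normal
$u$, and $\tau\perp u$ a unit vector. For small $s>0$, let $x+s\tau-g(s)u$ be
the corresponding boundary point near $x$. The \emph{lower} and \emph{upper
curvatures} $\gamma_i^\tau(x)$ and $\gamma_s^\tau(x)$ are the lower and upper
limits of $2g(s)/s^2$ as $s\to0$.

For typical $K$, it is shown in \cite[Section 7]{RRVZ} that
$\gamma_s^\tau=\infty$ at the feet of locally longest chords and at most feet
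of double normals. It is asked there whether a foot can have a finite upper
curvature, and how the lower curvature behaves for most double normals.

\begin{thm}\label{thm:curv}
For most $K\in\bds$, the following hold in all tangent directions $\tau$.
\begin{enumerate}
\item[(a)] At both feet of every double normal, $\gamma_s^\tau=\infty$.
\item[(b)] At both feet of most double normals, $\gamma_i^\tau=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\mathcal A_n$ be the set of bodies $K$ having a double normal $(x,y)$,
of direction $u$, such that, for some unit vector $\tau\perp u$,
\begin{equation}\label{eq:arc}
x+s\tau-ns^2u\in K\qquad(0\leq s\leq1/n).
\end{equation}
By Lemma \ref{lem:basic}(a), $\mathcal A_n$ is closed. A $\C^1$ strictly convex
body violating (a) lies in some $\mathcal A_n$. So it suffices to show that the
complement of $\mathcal A_n$ is dense.

Bodies with smooth support function and positive radii of curvature are dense
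\cite[Section 3.4]{Sch}. By adding a $\C^2$-small even function to the support
function, we can make the width a Morse function. Let $K_0$ be such a body and
$h=h_{K_0}$. It has finitely many double normals. Let $(x,y)$ be one of them,
of direction $u$. For $v\in u^\perp$, put
\[
G_+(v)=h(u+v)-\langle x,u+v\rangle,\qquad
G_-(v)=h(-u-v)+\langle y,u+v\rangle.
\]
At $v=0$, these functions vanish with their gradients and have positive
definite Hessians. Fix $\varepsilon\in(0,1)$ such that
$\varepsilon G_\pm(v)<\|v\|^2/(4n)$ for small $v\neq0$. Take smooth functions
$b_+,b_-:\R\to[0,1-\varepsilon]$, supported in $(1,3)$ and $(3,5)$
respectively, with $b_+(2)=b_-(4)=1-\varepsilon$. For small $\eta>0$, put
\[
\beta_\pm(v)=b_\pm\Big(\frac{\ln\|v\|}{\ln\eta}\Big),\qquad
\widetilde G_\pm=(1-\beta_\pm)G_\pm+\beta_\mp G_\mp.
\]
Then $\widetilde G_++\widetilde G_-=G_++G_-$, and $\widetilde G_\pm=G_\pm$
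unless $\eta^5<\|v\|<\eta$. Since
$\|v\|\,\|\nabla\beta_\pm\|+\|v\|^2\|\nabla^2\beta_\pm\|=O(1/|\ln\eta|)$, we
have, for $\|v\|\leq\eta$,
\[
\nabla^2\widetilde G_\pm=(1-\beta_\pm)\nabla^2G_\pm+\beta_\mp\nabla^2G_\mp
+O(1/|\ln\eta|).
\]
This is positive definite for small $\eta$.

Replace $G_\pm$ by $\widetilde G_\pm$ for each pair of opposite double normals,
and extend by homogeneity. We obtain the smooth support function of a strictly
convex body $K_1$, which tends to $K_0$ as $\eta\to0$. It has the same width
function as $K_0$, and the same support function near the critical points of
the width. So it has the same double normals.

Suppose that \eqref{eq:arc} holds for $K_1$ at $x$. With $v=\eta^2\tau$ and
$s=\|v\|/(2n)$, we get
\[
\varepsilon G_+(v)=\widetilde G_+(v)\geq\langle s\tau-ns^2u,u+v\rangle
=\frac{\|v\|^2}{4n},
\]
contrary to the choice of $\varepsilon$. The foot $y$ is excluded in the same
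way, using $\widetilde G_-$ and $v=-\eta^4\tau$. Thus $K_1\notin\mathcal A_n$.

(b) Let $\mathcal G_n(K)$ be the set of double normals $(x,y)$, of direction
$u$, for which there is $s\in(0,1/n)$ such that
\[
x+s\tau-\frac{s^2}nu\in\inn K\quad\text{and}\quad
y+s\tau+\frac{s^2}nu\in\inn K
\]
for all unit vectors $\tau\perp u$. By compactness, this condition persists
under small perturbations of $K$, $x$ and $y$. In particular, $\mathcal G_n(K)$
is open in $\N(K)$. All lower curvatures vanish at the feet of the double
normals in $\bigcap_n\mathcal G_n(K)$. So we have to prove that
$\mathcal G_n(K)$ is dense in $\N(K)$ for most $K$. Using a countable base of
$\E^2$, it suffices to prove the following: if an open set $U$ meets
$\N(K_0)$, then arbitrarily near $K_0$ there is a non-empty open set of bodies
$K$ with $\mathcal G_n(K)\cap U\neq\emptyset$.

Choose the origin so that $(Re,-Re)\in\N(K_0)\cap U$, with $e\in\IS$. For
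$\varepsilon>0$ and $L>\max(n,R)$, put
\[
K_1=(K_0+\Bc(0,\varepsilon))\cap\Bc((R-L)e,L)\cap\Bc((L-R)e,L).
\]
For any fixed $\theta\in(0,1)$, we have $\theta K_0\subset K_1$ when $L$ is
large. So $K_1$ is within distance $\varepsilon$ of $K_0$ for large $L$. Near
$\pm Re$, the boundary of $K_1$ is spherical of radius $L$. Hence
$(Re,-Re)\in\mathcal G_n(K_1)$. Moreover,
$w_{K_1}(u)=2L-2(L-R)\langle u,e\rangle$ near $e$, so $w_{K_1}$ has a strict
local minimum at $e$. For $K$ close to $K_1$, the function $w_K$ has a local
minimum near $e$, which by Lemma \ref{lem:basic}(c) is the direction of a
double normal. Its feet are near $\pm Re$, because these are the only points of
$K_1$ with outer normals $\pm e$. This double normal therefore belongs to
$\mathcal G_n(K)\cap U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCIS} M. B\u adoiu, J. Chuzhoy, P. Indyk and A. Sidiropoulos,
\emph{Embedding ultrametrics into low-dimensional spaces}, Proc. 22nd ACM
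Symposium on Computational Geometry, 2006, 187--196.

\bibitem{Bates} S. M. Bates, \emph{Toward a precise smoothness hypothesis in
Sard's theorem}, Proc. Amer. Math. Soc. 117 (1993), 279--283.

\bibitem{BN} S. M. Bates and A. Norton, \emph{On sets of critical values in the
real line}, Duke Math. J. 83 (1996), 399--413.

\bibitem{Bed} W. Bednorz, \emph{The complete characterization of a.s.
convergence of orthogonal series}, Ann. Probab. 41 (2013), 1055--1071.

\bibitem{BOS} M. de Berg, K. Onak and A. Sidiropoulos, \emph{Fat polygonal
partitions with applications to visualization and embeddings},
arXiv:1009.1866.

\bibitem{Gru} P. M. Gruber, \emph{Die meisten konvexen K\"orper sind glatt,
aber nicht zu glatt}, Math. Ann. 229 (1977), 259--266.

\bibitem{Klee} V. Klee, \emph{Some new results on smoothness and rotundity in
normed linear spaces}, Math. Ann. 139 (1959), 51--63.

\bibitem{Kui} N. H. Kuiper, \emph{Double normals of convex bodies}, Israel J.
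Math. 2 (1964), 71--80.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean
Spaces}, Cambridge University Press, 1995.

\bibitem{Morse} A. P. Morse, \emph{The behavior of a function on its critical
set}, Ann. of Math. 40 (1939), 62--70.

\bibitem{Pas} A. Paszkiewicz, \emph{A complete characterization of coefficients
of a.e. convergent orthogonal series and majorizing measures}, Invent. Math.
180 (2010), 55--110.

\bibitem{RZ} J. Rataj and L. Zaj\'\i\v cek, \emph{Smallness of the set of
critical values of distance functions in two-dimensional Euclidean and
Riemannian spaces}, arXiv:1903.09492.

\bibitem{RRVZ} A. Rivi\`ere, J. Rouyer, C. V\^\i lcu and T. Zamfirescu,
\emph{Double normals of most convex bodies}, Adv. Math. 343 (2019), 245--272.
Statements are numbered here as in arXiv:1804.07015.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
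2nd ed., Cambridge University Press, 2014.

\bibitem{Whi} H. Whitney, \emph{A function not constant on a connected set of
critical points}, Duke Math. J. 1 (1935), 514--517.

\bibitem{Yom} Y. Yomdin, \emph{The geometry of critical and near-critical
values of differentiable mappings}, Math. Ann. 264 (1983), 495--515.

\end{thebibliography}

\end{document}
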